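\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\movedown}{\xrightarrow{\ \mathrm{down}\ }}
\newcommand{\moveup}{\xrightarrow{\ \mathrm{up}\ }}

\title{On the Erd\H{o}s--S\'os theorem: a proof with two moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Erd\H os--S\'os theorem, and hence of the theorem of Besomi, Pavez-Sign\'e and Stein on bounded degree trees in dense graphs. Like the other recent proofs, it counts orderings of the host graph. The simplification is that it rearranges them using only two explicit moves, neither of which depends on the tree.
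\end{abstract}

\section{Introduction}

Erd\H os and S\'os (see~\cite{Erdos}) conjectured in the 1960s that a graph $G$ whose average degree $d(G)$ exceeds $k-1$ must contain each tree with $k$ edges. The bound cannot be lowered: a disjoint union of cliques of order $k$ has average degree $k-1$, and none of its components has room for such a tree.

For six decades only special cases were available. These include paths~\cite{EG}, host graphs of girth at least five~\cite{BD}, and an approximate version for dense host graphs under a bound on the degrees of the tree~\cite{Rozhon}. Using the regularity lemma and a stability analysis, Besomi, Pavez-Sign\'e and Stein obtained the following exact result.

\begin{theorem}[\cite{BPS}]\label{thm:bounded}
Let $\delta>0$ and $\Delta\in\mathbb N$. If $n$ is sufficiently large in terms of $\delta$ and $\Delta$, and $\delta n\le k\le n$, then every $n$-vertex graph $G$ with $d(G)>k-1$ contains every tree with $k$ edges and maximum degree at most $\Delta$.
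\end{theorem}

Reed and Stein~\cite{ReedStein} later removed the bound on the maximum degree. In 2026 the full conjecture was proved by GPT-6 Astra, by counting orderings of $V(G)$ (see~\cite[Appendix~B.4]{AB} and~\cite{Wood}). Riordan and Scott~\cite{RS} and Frederickson~\cite{Fred} simplified that argument. Kuang, Mubayi and Wang~\cite{KMW} then found a non-inductive proof, which also gives the sharp lower bound on the number of copies of the tree.

The purpose of this paper is to give a simpler proof. It makes no use of the hypotheses on $n$ and $\Delta$, so we obtain Theorem~\ref{thm:bounded} as a special case of the full statement.

\begin{theorem}[Erd\H os--S\'os theorem, see~\cite{AB}]\label{thm:ES}
For every $k\ge1$, every graph $G$ with $d(G)>k-1$ contains every tree $T$ with $k$ edges.
\end{theorem}

The idea is as follows. Write the $n$ vertices of $G$ in a row and underline one that is adjacent to its predecessor. There are $d(G)\,n!$ ways to do this. Now walk around $T$, letting the underlined vertex play the current vertex of the tree. To step down to a child, slide the underlined vertex to the right until it meets a neighbour, and pass the underline to that neighbour. To step back up, undo this, but put the vertices that were met at the front of the row, where they cannot be chosen again. Both moves are injective, and each of the $k-1$ downward steps is impossible for at most $n!$ rows. So some row survives the whole walk.

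Several ingredients come from earlier work. Counting $d(G)\,n!$ marked orderings, with a loss of $n!$ per edge, is the idea of GPT-6 Astra's proof, and our downward move is a form of its step for a root of degree one (Case~1 in~\cite{RS}). An older relative is Perles's edge-deletion argument for paths in convex geometric graphs (see~\cite{FJKMV}). Embedding each vertex at the next suitable place in the ordering, and sorting the failures by the step at which they occur, is the approach of~\cite{KMW}, which is the work closest to ours.

What we add is the upward move, which replaces the main step of each earlier proof. The proofs in~\cite{AB,Fred,RS} establish a stronger statement about rooted trees by induction. They glue two subtrees using a bijection that searches the ordering for a shortest segment containing a copy of one of them. In~\cite{KMW} the failures at each step are bounded by a separate injection. Even if only one copy of $T$ is wanted, this injection reroots and reorders the embedded subtree, matches the gaps of the old ordering to the edges in their new order, and is then decoded vertex by vertex. Here there is no gluing and no rerooting. The same two moves serve for all trees, and their injectivity can be read off from the line~\eqref{eq:moves} that defines them.

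Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:proof} contains the whole proof. None of the results cited above is used in it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple. An $n$-vertex graph $G$ with $e(G)$ edges has average degree $d(G)=2e(G)/n$. A \emph{word} is a possibly empty sequence of vertices of $G$. We denote words by $A,B,C,D$, and concatenate them by juxtaposition. An \emph{ordering} is a word in which each vertex of $G$ appears exactly once.

\subsection{Trees}\label{sec:trees}

Let $T$ be a tree with $k\ge1$ edges. We root $T$ at a leaf $r$, and let $s$ be the neighbour of $r$. A \emph{tour} of $T$ is the closed walk traced by a depth-first search of $T-r$ starting at $s$. It crosses each edge of $T-r$ twice: first from parent to child, in a \emph{downward step}, and later from child to parent, in an \emph{upward step}. Thus a tour has exactly $k-1$ downward steps, and these are its first visits to the vertices other than $r$ and $s$.

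\section{Trees with arbitrary maximum degree}\label{sec:proof}

Throughout this section, $G$ is a graph on $n\ge2$ vertices. We define the two moves in Section~\ref{sec:moves}, use them to embed a tree in Section~\ref{sec:runs}, and finish the count in Section~\ref{sec:end}.

\subsection{The two moves}\label{sec:moves}

A \emph{state} is an ordering with one underlined vertex, which must be immediately preceded by one of its neighbours in $G$. The moves \emph{down} and \emph{up} are given by
\begin{equation}\label{eq:moves}
A\,u\,\ul{v}\,C\,w\,B
\quad\movedown\quad
A\,u\,C\,v\,\ul{w}\,B
\quad\moveup\quad
C\,w\,A\,u\,\ul{v}\,B,
\end{equation}
where $u$ and $w$ are neighbours of $v$, and $C$ contains no neighbour of $v$. A move \emph{applies} to every state that has the form shown on the left of its arrow. The result is again a state.

\begin{lemma}\label{lem:moves}
The following hold.
\begin{enumerate}[(i)]
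\item There are exactly $d(G)\,n!$ states.
\item Each move is well defined and injective on the set of states to which it applies.
\item The move down applies to all but at most $n!$ states.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $n-1$ positions for the underline, $2e(G)$ choices for the underlined vertex and its predecessor, and $(n-2)!$ ways to place the other vertices. The product is $d(G)\,n!$.

(ii) It suffices to see that a state can be written in each of the three forms in~\eqref{eq:moves} in at most one way. In each form the underline locates $v$ and one of $u,w$. The other is, respectively, the nearest neighbour of $v$ on its right, the nearest neighbour of $v$ on its left, and the first neighbour of $v$ in the ordering. The positions of $u,v,w$ then determine $A,B,C$.

(iii) A state to which down does not apply has the form $A\,u\,\ul v\,C$, where $C$ contains no neighbour of $v$. It is determined by the ordering $A\,u\,C\,v$, in which $v$ is the last vertex and $u$ is the last neighbour of $v$. There are only $n!$ orderings.
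\end{proof}

\subsection{Embedding the tree}\label{sec:runs}

Fix a tree $T$ and a tour of $T$, with $r$ and $s$ as in Section~\ref{sec:trees}. The \emph{run} from a given state follows the tour, making the move down at each downward step and the move up at each upward step. If the required move does not apply, the run \emph{fails} at that step and ends.

\begin{lemma}\label{lem:runs}
No run fails at an upward step. If some run does not fail at all, then $G$ contains $T$.
\end{lemma}

\begin{proof}
We define a map $\phi$ along the run. Let $\phi(s)$ be the underlined vertex of the initial state and let $\phi(r)$ be its predecessor. After a downward step to a vertex $t$, let $\phi(t)$ be the newly underlined vertex. This vertex has just left the set of vertices to the right of the underline. That set never gains an element, and it contains neither $\phi(r)$ nor $\phi(s)$. Hence $\phi$ is injective.

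Suppose the tour is currently at $t$, and let $x_0,\dots,x_j$ be the images of the vertices on the path from $r$ to $t$ in $T$. We claim that $x_0\dots x_j$ is a path in $G$, and that the current state has the form
\begin{equation}\label{eq:stack}
D\;x_0\,(C_1x_1)\cdots(C_{j-1}x_{j-1})\;\ul{x_j}\;B,
\qquad\text{where $C_i$ contains no neighbour of $x_i$.}
\end{equation}
The brackets are only for legibility. At the start $j=1$ and the state is $D\,x_0\,\ul{x_1}\,B$, as claimed.

If the run makes a downward step, then $B=C_j\,x_{j+1}\,B'$, where $x_{j+1}$ is the first neighbour of $x_j$ in $B$, and the new state is
\[
D\;x_0\,(C_1x_1)\cdots(C_{j}x_{j})\;\ul{x_{j+1}}\;B'.
\]
At an upward step we have $j\ge2$, since the tour avoids $r$. So up applies to~\eqref{eq:stack}, with $(u,C,v,w)=(x_{j-2},C_{j-1},x_{j-1},x_j)$, and the new state is
\[
D'\;x_0\,(C_1x_1)\cdots(C_{j-2}x_{j-2})\;\ul{x_{j-1}}\;B,
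\qquad\text{where } D'=C_{j-1}\,x_j\,D.
\]
Both steps preserve the claim, and we have seen that an upward step cannot fail.

If the run does not fail, then $\phi$ is defined on all of $V(T)$. By the claim, it maps each vertex other than $r$ to a neighbour of the image of its parent. So $\phi$ embeds $T$ into $G$.
\end{proof}

For example, let $T$ have edges $rs,sa,ab,sc$ and tour $s,a,b,a,s,c,s$, and let $G$ have vertices $1,\dots,7$ and edges $12,13,24,25,27,46$. The run
\begin{align*}
1\ul{2}34567&\movedown 132\ul{4}567\movedown 13254\ul{6}7\moveup 56132\ul{4}7\\
&\moveup 34561\ul{2}7\movedown 345612\ul{7}\moveup 734561\ul{2}
\end{align*}
maps $r,s,a,b,c$ to $1,2,4,6,7$.

\subsection{Proof of Theorems~\ref{thm:bounded} and~\ref{thm:ES}}\label{sec:end}

\begin{proof}
Let $T$ have $k\ge1$ edges and let $d(G)>k-1$, so that $G$ has $n\ge2$ vertices. Fix a tour of $T$ and start one run from each state. By Lemma~\ref{lem:moves}(i) there are $d(G)\,n!$ runs.

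The runs that reach a given downward step have all made the same sequence of moves. By Lemma~\ref{lem:moves}(ii) they are therefore in distinct states, and by Lemma~\ref{lem:moves}(iii) at most $n!$ of them fail at this step. There are $k-1$ downward steps, and by Lemma~\ref{lem:runs} no run fails elsewhere. Since
\[
(k-1)\,n!<d(G)\,n!,
\]
some run does not fail, and so $G$ contains $T$ by Lemma~\ref{lem:runs}. This proves Theorem~\ref{thm:ES}, and with it Theorem~\ref{thm:bounded}.
\end{proof}

\end{document}
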